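\documentclass[fontsize=12pt,a4paper,headings=normal,leqno,parskip=half-,abstract=true]{scrartcl}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Ginzburg--Landau patterns on surfaces of revolution: curvature, necks and spirals for large parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove three theorems on $m$-armed Ginzburg--Landau patterns on compact surfaces of revolution, none of which needs a reflection symmetry. First, we determine all vortex equilibria and their Morse indices under a curvature condition that holds on the disk and on every closed convex surface of revolution. Second, we show that a neck creates additional and nonhyperbolic equilibria, so the hyperbolicity statement of Dai and Lappicy needs a geometric hypothesis. Third, we count spiral waves of the complex Ginzburg--Landau equation without assuming small parameters. On the disk, for all unequal diffusion and kinetic parameters, there are at least as many spiral waves as unstable modes of the zero solution, except possibly at isolated values of the bifurcation parameter. The tools are a pointwise inequality for the positive equilibrium and the Brouwer degree of a planar shooting map.
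\end{abstract}

\section{Introduction}

The subject of this paper is the Ginzburg--Landau equation
\begin{equation}\label{gl}
\Psi_t=\Delta_\M\Psi+\lambda\,(1-|\Psi|^2)\,\Psi,\qquad \lambda>0,
\end{equation}
for a complex-valued function $\Psi$ on a compact surface of revolution $\M$. We ask how many vortex equilibria it has, how this number depends on the shape of $\M$, and how many spiral waves remain when the coefficients become complex.

Spiral waves on the plane were constructed in \cite{Gr80,KoHo81}, and on the disk with Neumann boundary conditions in \cite{Ts10}; see \cite{ArKr02} for the physical background. Dai \cite{Da20} treated surfaces of revolution by bifurcation from the zero solution and continued the first branch globally. Dai and Lappicy \cite{DaLa} studied all higher branches, assuming that closed surfaces are symmetric about an equatorial plane. We work in their setting without this assumption.

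Let
\begin{equation}
\M=\{(a(s)\cos\varphi,\,a(s)\sin\varphi,\,\tilde a(s)) : s\in[0,s_*],\ \varphi\in S^1\}
\end{equation}
be of class $C^{2,\nu}$, where $s$ is arc length. Thus $|a'|\le1$, $a(0)=0$, $a'(0)=1$, and $a>0$ on $(0,s_*)$. Either $\M$ is closed, with $a(s_*)=0$ and $a'(s_*)=-1$, or $a(s_*)>0$ and we impose a Robin condition
\begin{equation}\label{robin}
a(s_*)\,\Psi_s+h\,\Psi=0\quad\text{on }\partial\M,\qquad h\in[0,\infty].
\end{equation}
Here $h=0$ is the Neumann condition and $h=\infty$ stands for the Dirichlet condition.

Fix an integer $m\ge1$. An \emph{$m$-armed vortex equilibrium} is a nonzero solution $u(s)e^{im\varphi}$ of \eqref{gl} with real amplitude $u$, so that
\begin{equation}\label{ode}
u''+\kappa\,u'-\frac{m^2}{a^2}\,u+\lambda\,(1-u^2)\,u=0,\qquad \kappa:=\frac{a'}{a}.
\end{equation}
Zeros of $u$ are always counted in the open interval $(0,s_*)$. We linearize within the space $L^2_m(\R)$ of square integrable functions $v(s)e^{im\varphi}$ with $v$ real. An equilibrium is \emph{hyperbolic} if zero is not an eigenvalue of its linearization, and its \emph{Morse index} is the number of positive eigenvalues. Let $0<\lambda_0<\lambda_1<\dots$ be the eigenvalues of $-\Delta_\M$ on $L^2_m(\R)$, and put
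\begin{equation}
n(\lambda):=\#\{j:\lambda_j<\lambda\}.
\end{equation}
Thus $n(\lambda)=k+1$ for $\lambda\in(\lambda_k,\lambda_{k+1}]$.

The function $\kappa$ is the geodesic curvature of the parallels. Our geometric hypothesis is
\begin{equation}\label{C}
\kappa'\le0\ \text{ on }(0,s_*),\qquad\text{and, if }\partial\M\ne\emptyset,\quad a'(s_*)\ge0\ \text{ or }\ h\ge m.
\end{equation}
We have $\kappa'=-K-\kappa^2$, where $K$ is the Gauss curvature. Hence \eqref{C} holds on every closed convex surface of revolution, on every convex cap with Dirichlet conditions, and on the disk with any Robin condition.

\begin{theorem}\label{thm:bif}\emph{\textbf{Global Bifurcation without Reflection Symmetry.}} Let $j\in\mathbb N_0$.
\begin{itemize}
\item[(i)] On every surface $\M$, equilibria with exactly $j$ zeros exist if and only if $\lambda>\lambda_j$. A continuum of them emanates from $(\lambda_j,0)$ and reaches every $\lambda>\lambda_j$.
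\item[(ii)] If \eqref{C} holds, then for each $\lambda>\lambda_j$ there are exactly two such equilibria $\pm u_j$. They depend smoothly on $\lambda$, are hyperbolic, and have Morse index $j$. In particular, there are exactly $2n(\lambda)$ vortex equilibria.
\end{itemize}
\end{theorem}

Part (i) is a routine application of the theorem of Rabinowitz \cite{Ra71}; the new content is part (ii). In \cite[Theorem 1.1 and Lemma 2.1]{DaLa}, the exact count and hyperbolicity are stated for all surfaces with boundary and all symmetric closed surfaces, with no curvature condition. Our second result shows that some such condition is necessary. We say that $\M$ has a \emph{neck} if $a'(s_1)<0<a'(s_2)$ for some $0<s_1<s_2<s_*$.

\begin{theorem}\label{thm:neck}\emph{\textbf{Additional Equilibria at a Neck.}}
Suppose that $\M$ has a neck. Then for all sufficiently large $\lambda$ there are at least six equilibria with exactly one zero, and hence at least $2n(\lambda)+4$ vortex equilibria. Moreover, for some $\lambda>\lambda_1$ there is a nonhyperbolic equilibrium with exactly one zero.
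\end{theorem}

The smooth symmetric dumbbell $a(s)=\sin s-\frac12\sin^3s$, $s\in[0,\pi]$, is therefore a counterexample to \cite[Lemma 2.1]{DaLa}. There is a gap in the proof of \cite[Lemma 3.5]{DaLa}: Gr\"onwall's lemma is applied to an inequality known only on $[\tau_2+\epsilon,\tau_1]$, while the integral in it starts at $\tau_2$. We use neither lemma, even for the disk or the sphere. A slightly dented capped cylinder has a neck, so for no $\epsilon>0$ can the inequality $\kappa'\le0$ in \eqref{C} be relaxed to $\kappa'\le\epsilon$.

We turn to the complex Ginzburg--Landau equation
\begin{equation}\label{cgl}
\Psi_t=(1+i\eta)\,\Delta_\M\Psi+\lambda\,\big(1-(1+i\beta)|\Psi|^2\big)\,\Psi,\qquad\eta,\beta\in\R,
\end{equation}
and its nonzero solutions
\begin{equation}\label{wave}
\Psi(t,s,\varphi)=e^{-i\lambda\Omega t}\,u(s)\,e^{im\varphi},\qquad \Omega\in\R,\quad u(s)\in\C.
\end{equation}
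Such a solution is an \emph{$m$-armed spiral wave} if the argument of $u$ is not locally constant on $\{u\neq0\}$. Waves that differ by a constant phase factor are counted once. In \cite[Theorem 1.2]{DaLa}, $n(\lambda)$ spiral waves are derived from hyperbolicity when $|\eta|$ and $|\beta|$ are small. The next theorem needs neither hyperbolicity, nor symmetry, nor \eqref{C}.

\begin{theorem}\label{thm:spiral}\emph{\textbf{Spiral Waves for Large Parameters.}} Let $\M$ be arbitrary and $\eta\ne\beta$.
\begin{itemize}
\item[(i)] Nonzero solutions \eqref{wave} exist if and only if $\lambda>\lambda_0$. Each of them is a spiral wave, and $\Omega$ lies strictly between $\eta$ and $\beta$.
\item[(ii)] For each $\lambda$ there is an $\epsilon>0$ such that at least $n(\lambda)$ spiral waves exist whenever $|\eta-\beta|<\epsilon$ or $|\eta|>1/\epsilon$.
\item[(iii)] Let $\partial\M\neq\emptyset$, and fix any $\lambda,\eta,\beta$. Then at least $n(\lambda)$ spiral waves exist for all but finitely many $h\in[0,\infty]$, where $n(\lambda)$ refers to that value of $h$.
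\item[(iv)] Let $\M$ be the unit disk, and fix any $h,\eta,\beta$. Then at least $n(\lambda)$ spiral waves exist for all $\lambda$ outside a set that meets each bounded interval in finitely many points.
\end{itemize}
\end{theorem}

The closest results without a smallness assumption are those of Garc\'ia-Azpeitia, Ghanem and Krawcewicz \cite{GGK25} and of Ghanem \cite{Gh26}. The first paper uses equivariant degree to obtain unbounded branches of waves \eqref{wave} on the Neumann disk, for nonlinearities of sublinear growth. The second obtains global branches on compact manifolds. Part (i) is close to these results, and the positivity of holomorphic winding numbers, which we use, is also the mechanism in \cite{Gh26}. However, complex amplitudes have no nodal invariant, so global branches may merge, and their existence does not count the waves at given parameters. Parts (ii)--(iv) provide such a count.

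Two questions remain open. We do not know whether the boundary part of \eqref{C} is needed. On closed surfaces, for parameters outside the range of part (ii), we prove only the existence of one spiral wave. The heteroclinic orbits studied in \cite{DaLa} are not treated here.

The proofs rest on three ideas.
\begin{itemize}
\item[(1)] We divide an equilibrium by the positive equilibrium $U$, a device of Lassoued and Mironescu \cite{LaMi99}, and use the derivative of the quotient as a test function. Derivatives serve as unstable directions in \cite{CaHo78,Ma79}, and the sign of $\kappa'$ is known to govern stable patterns of scalar equations on surfaces of revolution \cite{BPT12,Pu13}. The term $m^2/a^2$ obstructs those arguments. The new step is a pointwise inequality for $U$, Lemma \ref{lem:E}, which removes the obstruction.
\item[(2)] At a neck we glue positive solutions along a movable zero, in the manner of Nehari \cite{Ne61}. That dumbbells carry additional equilibria of scalar equations goes back to Matano \cite{Ma79}.
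\item[(3)] Spiral waves are the zeros of a planar map of degree at least $n(\lambda)$. To turn this degree into a count, we either separate the zeros spectrally or show that each has index at most one.
\end{itemize}

Section \ref{sec:proof} contains the proofs of the three theorems, with hyperbolicity under \eqref{C} taken as a lemma. That lemma is proved in Section \ref{sec:hyp}.

\section{Proof of Theorems}\label{sec:proof}

The following lemma is needed only for Theorem \ref{thm:bif}(ii).

\begin{lemma}\label{lem:hyp}\emph{\textbf{Hyperbolicity.}}
If \eqref{C} holds, then every vortex equilibrium with exactly $j$ zeros is hyperbolic and has Morse index $j$.
\end{lemma}

We first fix notation. As in \cite{Da20,DaLa}, introduce $\tau$ by $\mathrm ds/\mathrm d\tau=a(s)$ and denote $\tau$-derivatives by dots. The interval $(0,s_*)$ becomes $I=\R$ if $\M$ is closed, and $I=(-\infty,0)$ otherwise. Since $\mathrm d(\log a)/\mathrm d\tau=a'$ and $|a'|=1+O(a)$ at a pole, $a$ is comparable to $e^{-|\tau|}$ at each infinite end of $I$. Put $\rho:=a^2$. Integrals are taken over $I$ with respect to $\tau$ unless stated otherwise.

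Let $H:=H^1(I)$, with the constraint $u|_{\tau=0}=0$ in the Dirichlet case, and set
\begin{equation}
B(u):=\int\big(|\dot u|^2+m^2|u|^2\big)+h\,|u|^2\big|_{\tau=0},\qquad \|u\|^2:=\int\rho\,|u|^2.
\end{equation}
The boundary term is omitted if $\M$ is closed or $h=\infty$. Integrating the derivative of $|u|^2$ from $-\infty$ gives
\begin{equation}\label{sup}
\sup|u|^2\le B(u)/m.
\end{equation}
So a bounded sequence in $H$ has a subsequence that converges weakly, boundedly, locally uniformly, and hence in the norm $\|\cdot\|$. The form $B$ defines the self-adjoint operator $A=\rho^{-1}(-\partial_\tau^2+m^2)$ with compact resolvent, which is $-\Delta_\M$ acting on amplitudes. By \eqref{sup} and elliptic regularity, the weak solutions in $H$ of our equations are the amplitudes of classical solutions on $\M$.

We use two standard facts on linear equations; see \cite{We87} for the oscillation theory.

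\textbf{(L1)} Let $g\in L^\infty(I,\C)$. The equation $\ddot y=(m^2-\rho g)y$ has a unique solution with $Y:=e^{-m\tau}y\to1$ as $\tau\to-\infty$. It is determined by
\begin{equation}\label{volterra}
Y(\tau)=1-\int_{-\infty}^\tau\frac{1-e^{-2m(\tau-\sigma)}}{2m}\,\rho(\sigma)g(\sigma)Y(\sigma)\dd\sigma,
\end{equation}
and $e^{-m\tau}\dot y\to m$. Every solution bounded near $-\infty$ is a multiple of it. If $I=\R$, the mirror statement holds at $+\infty$; moreover $Y(+\infty)$ exists, and it vanishes exactly when $y\in H$.

\textbf{(L2)} For real $P\in L^\infty(I)$, the operator $A+P$ has simple eigenvalues $\mu_0(P)<\mu_1(P)<\dots$, and the eigenfunction of $\mu_j(P)$ has exactly $j$ zeros. By min-max, $|\mu_j(P)-\lambda_j|\le\sup|P|$, and $\mu_j(P)<\mu_j(\tilde P)$ if $P<\tilde P$ almost everywhere. If $P_l\to P$ weak-$*$ in $L^\infty$, then $\int\rho(P_l-P)|v|^2\to0$ uniformly on the unit ball of $H$ by compactness, and so $\mu_j(P_l)\to\mu_j(P)$.

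\subsection{Global bifurcation of vortex equilibria}

Here we prove Theorem \ref{thm:bif}. Equilibria are the nonzero real solutions of $u=\lambda A^{-1}(u-u^3)$ in $H$, and the right-hand side is a smooth compact map. They satisfy
\begin{equation}\label{odetau}
\ddot u=m^2u-\lambda\rho\,(1-u^2)\,u
\end{equation}
and the bounds
\begin{equation}\label{apriori}
B(u)=\lambda\int\rho\,(1-u^2)u^2\le\frac\lambda4\int\rho,\qquad \sup|u|<1.
\end{equation}
For the second bound, note that $\ddot u>0$ wherever $u\ge1$. This excludes an interior maximum with $u\geq1$. It also excludes such a maximum at the boundary, where $\dot u=-hu\le0$. The same applies to $-u$.

Let $\mathcal S_j$ be the set of pairs $(\lambda,u)$ such that $u$ is an equilibrium with $j$ zeros. By (L2), an equilibrium belongs to $\mathcal S_j$ if and only if
\begin{equation}\label{label}
\mu_j(\lambda u^2)=\lambda.
\end{equation}
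In particular $\lambda>\lambda_j$ on $\mathcal S_j$. Since \eqref{label} passes to limits, the sets $\mathcal S_j\cup\{(\lambda_j,0)\}$ are closed. They are disjoint, and only finitely many meet a bounded range of $\lambda$.

By Rabinowitz \cite{Ra71}, the closure of the set of nontrivial solutions contains a continuum through $(\lambda_j,0)$ that is unbounded or meets another point $(\lambda_\ell,0)$. This continuum lies in $\mathcal S_j\cup\{(\lambda_j,0)\}$, so it is unbounded. By \eqref{apriori} it is unbounded in $\lambda$. This proves part (i). Part (ii) follows from Lemma \ref{lem:hyp} and the next lemma.

\begin{lemma}\label{lem:cont}\emph{\textbf{Continuation.}}
Suppose that all elements of $\mathcal S_j$ with $\lambda\le\Lambda$ are hyperbolic. Then $\mathcal S_j$ has exactly two elements over each $\lambda\in(\lambda_j,\Lambda]$, and they depend smoothly on $\lambda$.
\end{lemma}
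\begin{proof}[\textbf{Proof}]
The set $\mathcal S_j$ is compact over compact subintervals of $(\lambda_j,\Lambda]$. By the implicit function theorem it is locally a smooth graph over $\lambda$. So the number of its elements over $\lambda$ is finite and constant. As $\lambda\searrow\lambda_j$ these elements tend to zero, by compactness and closedness. By \cite{CrRa71}, the nontrivial solutions near $(\lambda_j,0)$ form one smooth curve
\[
u=\sigma e_j+O(\sigma^3),\qquad\lambda=\lambda_j\Big(1+\sigma^2\int\rho\,e_j^4+O(\sigma^4)\Big),
\]
where $e_j$ is a normalized eigenfunction. Hence the number is two.
\end{proof}

\subsection{Additional equilibria at a neck}

Here we prove Theorem \ref{thm:neck}. For $z\in I$ let $I_z^-$ and $I_z^+$ be the parts of $I$ to the left and to the right of $z$. Let $H_z^\pm$ consist of the real functions in $H$ that vanish outside $I_z^\pm$. The coercive functional
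\[
\mathcal E(u):=B(u)-\lambda\int\rho\,\big(u^2-\tfrac12u^4\big)
\]
has a nonnegative minimizer $U_z^\pm$ on $H_z^\pm$. It is either zero or a solution of \eqref{odetau} on $I_z^\pm$ with values in $(0,1)$. Let $d_\pm(z):=|\dot U_z^\pm(z)|$ be the one-sided slopes. If $d_+(z)=d_-(z)>0$, then $U_z^--U_z^+$ is an equilibrium whose only zero is $z$.

\begin{lemma}\label{lem:slopes}\emph{\textbf{Slopes.}}
The minimizers $U_z^\pm$ are unique, and $d_\pm$ are continuous in $z$. If $z$ is fixed and $\dot\rho(z)\ne0$, then for all large $\lambda$ both slopes are positive and $d_+(z)-d_-(z)$ has the sign of $\dot\rho(z)$.
\end{lemma}
\begin{proof}[\textbf{Proof}]
Let $U_1,U_2\in H_z^\pm$ be positive solutions. Since $U_1$ is a positive eigenfunction, the form $B(v)+\lambda\int\rho(U_1^2-1)v^2$ is nonnegative on $H_z^\pm$. Taking $v=U_2$ gives $\int\rho(U_1^2-U_2^2)U_2^2\ge0$. Adding the inequality with the indices exchanged yields $U_1=U_2$. A positive solution has energy $-\frac\lambda2\int\rho U_1^4<0$, so the nonnegative minimizer is unique.

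Let $z_l\to z$. Functions that vanish near $z$ are dense in $H_z^\pm$, so every weak limit of the bounded sequence $U_{z_l}^\pm$ is a nonnegative minimizer on $H_z^\pm$. Thus $U_{z_l}^\pm\to U_z^\pm$ locally uniformly. The second derivatives on $I^\pm_{z_l}$ are uniformly bounded by \eqref{odetau}, so the slopes converge.

Now choose $\delta>0$ such that $\dot\rho\ne0$ on $[z-\delta,z+\delta]\subset I$. The constants below do not depend on $\lambda$. For large $\lambda$ both minima are negative, so $U:=U_z^-+U_z^+$ is positive on $I\setminus\{z\}$. There $q:=\dot U/U$ satisfies $\dot q+q^2+\lambda\rho(1-U^2)=m^2$. Multiply by $\phi^2$, where $\phi\neq0$ is a fixed test function supported in $(z,z+\delta)$ or in $(z-\delta,z)$. Integration by parts gives
\[
\int\phi^2\Big(\tfrac12q^2+\lambda\rho\,(1-U^2)\Big)\le\int\big(m^2\phi^2+2\dot\phi^2\big).
\]
Hence there are points $z-\delta<\tau_-<z<\tau_+<z+\delta$ at which $q^2+\lambda(1-U^2)\le C$. On each side of $z$ the function
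\[
T:=\dot U^2-m^2U^2-\tfrac\lambda2\rho\,(1-U^2)^2\qquad\text{satisfies}\qquad\dot T=-\tfrac\lambda2\dot\rho\,(1-U^2)^2,
\]
and $T(\tau_\pm)=O(1)$. Therefore $\dot U^2\le C\lambda$ on $[\tau_-,\tau_+]$, and
\[
d_+(z)^2-d_-(z)^2=\frac\lambda2\int_{\tau_-}^{\tau_+}\dot\rho\,(1-U^2)^2\dd\tau+O(1).
\]
Since $U(z)=0$ and $U(\tau_+)>1/2$ for large $\lambda$, we have $U\le1/2$ on a subinterval of $(z,\tau_+)$ of length at least $c\lambda^{-1/2}$. So the first term on the right has the sign of $\dot\rho(z)$ and modulus at least $c'\lambda^{1/2}$, with $c,c'>0$.
\end{proof}

Since $a'(0)=1$, a neck gives points $z_1<z_2<z_3$ at which $\dot\rho$ has the signs $+,-,+$. Fix $\lambda$ so large that Lemma \ref{lem:slopes} applies at all three. Then $d_->0$ for all $z\ge z_1$, because the spaces $H_z^-$ increase with $z$. For $z$ near the right end of $I$ we have $\lambda\int_{I_z^+}\rho<m$. Then \eqref{sup} gives $\mathcal E>0$ on $H_z^+\setminus\{0\}$, and so $d_+(z)=0$.

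Thus $d_+-d_-$ takes the signs $+,-,+,-$ in this order, and it has at least three zeros to the right of $z_1$. These give three equilibria with one zero, and their negatives give three more. Theorem \ref{thm:bif}(i) supplies two equilibria for each other $j<n(\lambda)$. Finally, Lemma \ref{lem:cont} shows that some element of $\mathcal S_1$ is not hyperbolic. This proves Theorem \ref{thm:neck}.

\subsection{Existence of spiral waves}

Here we prove Theorem \ref{thm:spiral}(i). The function \eqref{wave} solves \eqref{cgl} if and only if
\begin{equation}\label{spiral}
Au+\lambda\omega\,|u|^2u=\zeta u,\qquad\omega:=\frac{1+i\beta}{1+i\eta},\qquad\zeta:=\lambda\,\frac{1+i\Omega}{1+i\eta}.
\end{equation}
Note that $\im\omega=(\beta-\eta)/(1+\eta^2)$. For a solution,
\[
\frac{\mathrm d}{\mathrm d\tau}\im(\bar u\dot u)=\rho\,|u|^2\big(\lambda|u|^2\im\omega-\im\zeta\big).
\]
If the argument of $u$ is locally constant, the left side vanishes. For $\eta\ne\beta$ the continuous function $|u|$ then takes at most two values and tends to zero at $-\infty$, so $u=0$. Hence every nonzero solution is a spiral wave.

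Solutions shot from the pole may blow up, so we truncate the nonlinearity. We also introduce a homotopy parameter $t\in[0,1]$; time plays no further role. From now on $\eta=\beta$ is allowed. Fix $\Lambda$, consider $\lambda\le\Lambda$, and put $M:=1+\frac{\Lambda}{4m}\int\rho$. For $\Omega\in\R$ and $x\ge0$ let $y$ solve
\begin{equation}\label{shoot}
\ddot y=m^2y-\rho\,(\zeta-\lambda\omega N)\,y,\qquad N:=(1-t)\min\{x|y|^2,M\}+tx,
\end{equation}
with $Y=e^{-m\tau}y\to1$ at $-\infty$. This is \eqref{volterra} with $g=\zeta-\lambda\omega N$. For every $c\ge0$ the map $Y\mapsto\min\{c|Y|^2,M\}\,Y$ has Lipschitz constant at most $3M$, and $\rho$ is integrable. So Picard iteration gives a unique bounded $Y$ on $I$, which depends continuously in the supremum norm on all parameters.

Write $h=\cot\vartheta$ with $\vartheta\in[0,\pi/2]$, and define the \emph{shooting map}
\begin{equation}
F(\Omega,x):=\begin{cases}Y(+\infty),&\partial\M=\emptyset,\\ y(0)\cos\vartheta+\dot y(0)\sin\vartheta,&\partial\M\ne\emptyset,\end{cases}
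\end{equation}
with values in $\C=\R^2$. It is continuous in all variables and parameters. It vanishes exactly when $y$ is an eigenfunction of $A+\lambda\omega N$ with eigenvalue $\zeta$.

\begin{lemma}\label{lem:compact}\emph{\textbf{Compactness.}}
\begin{itemize}
\item[(a)] For $t=0$, each zero of $F$ with $x>0$ yields a nonzero solution $u=\sqrt x\,y$ of \eqref{spiral}, with $|u|^2\le M-1$. Different zeros yield different waves.
\item[(b)] If $(\lambda,\vartheta,\eta,\beta,t)$ ranges over a compact set, the zeros with $x\ge0$ form a compact set.
\item[(c)] If in addition $\lambda$ and $\vartheta$ are fixed, the zeros with $x>0$ form a compact set.
\end{itemize}
\end{lemma}
\begin{proof}[\textbf{Proof}]
At a zero, multiply \eqref{shoot} by $(1+i\eta)\bar y$ and integrate. The real and imaginary parts are
\begin{equation}\label{identities}
B(y)+\lambda\int\rho N|y|^2=\lambda\|y\|^2,\qquad\eta\,B(y)+\beta\lambda\int\rho N|y|^2=\Omega\,\lambda\|y\|^2.
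\end{equation}
So $\Omega$ is a convex combination of $\eta$ and $\beta$. Also $tx<1$, and hence $0\le N\le M+1$. If $t=0$ or $x\ge1$, then $u=\sqrt x\,y$ satisfies
\[
B(u)=\lambda\int\rho\,(1-N)|u|^2\le\lambda(1-t)\int\rho\,\big(1-\min\{|u|^2,M\}\big)|u|^2\le\frac\lambda4\int\rho,
\]
and \eqref{sup} gives $|u|^2\le M-1$. Thus the truncation is inactive for $t=0$. A wave determines both $\Omega$ and $x=\lim_{\tau\to-\infty}e^{-2m\tau}|u|^2$, which proves (a).

In (b), the function $g$ is uniformly bounded at the zeros. By \eqref{volterra} there is a fixed $\tau_0$ with $|Y(\tau_0)|\ge1/2$. Hence $x\le\max\{1,4Me^{-2m\tau_0}\}$, and (b) follows.

If (c) fails, there is a convergent sequence of zeros with $0<x_l\to0$. In the limit $N=0$, so $\zeta=\lambda_j$ for some $j$, the limit $y$ is a real eigenfunction of $A$, and \eqref{identities} gives $\lambda=\lambda_j$. The functions $y_l/\|y_l\|$ are bounded in $H$ by \eqref{identities}, so along a subsequence they converge locally uniformly to a nonzero limit. Since $y_l\to y$ locally uniformly, $\|y_l\|$ is bounded along this subsequence. By \eqref{sup}, so is $\sup|y_l|$. Testing the equation for $y_l$ with $y$ gives
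\[
i\,\frac{\Omega_l-\eta_l}{x_l}=(1+i\beta_l)\,\frac{\int\rho\,(N_l/x_l)\,y_l\,y}{\int\rho\,y_l\,y}\ \longrightarrow\ (1+i\beta)\,\frac{\int\rho\,\big((1-t)y^2+t\big)y^2}{\|y\|^2}.
\]
The left side is purely imaginary, while the limit has positive real part. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:degree}\emph{\textbf{Degree.}}
The Brouwer degree of $F$ at the value $0$ on the half plane $\{x>0\}$ is at least $n(\lambda)$.
\end{lemma}
\begin{proof}[\textbf{Proof}]
By Lemma \ref{lem:compact}(c), the degree is defined and independent of $t$. For $t=1$ equation \eqref{shoot} is linear and $F=D(\zeta-\lambda\omega x)$. Here $D$ is an entire function, by \eqref{volterra}, whose zeros are the $\lambda_j$. The map
\[
(\Omega,x)\mapsto\zeta-\lambda\omega x=\frac{\lambda}{1+i\eta}\,\big(1-x+i(\Omega-\beta x)\big)
\]
is an orientation-preserving affine isomorphism onto $\C$. The preimage of $\lambda_j$ has $x=1-\lambda_j/\lambda$. So $F$ has one zero in the half plane for each $j<n(\lambda)$, and each of these has positive index because $D$ is holomorphic.
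\end{proof}

For $\lambda>\lambda_0$, Lemmas \ref{lem:compact}(a) and \ref{lem:degree} give a wave. Conversely, every wave satisfies \eqref{identities} with $y=u$ and $N=|u|^2$. This forces $\lambda>\lambda_0$ and places $\Omega$ strictly between $\eta$ and $\beta$ when these differ. Theorem \ref{thm:spiral}(i) follows.

\subsection{Multiplicity of spiral waves}

Here we prove the rest of Theorem \ref{thm:spiral}. For part (ii) we need a bound that is uniform in $\eta$ and $\beta$.

\begin{lemma}\label{lem:uniform}\emph{\textbf{Uniform Bound.}}
For fixed $\lambda$, the quantity $|\omega|\sup|u|^2$ is bounded over all solutions of \eqref{spiral} and all $(\eta,\beta)\in\R^2$.
\end{lemma}
\begin{proof}[\textbf{Proof}]
Put $v:=u/\|u\|$ and $\xi:=\lambda\omega\|u\|^2$. Then $B(v)\le\lambda$, so by \eqref{sup} it suffices to bound $\xi$. Since $\zeta=B(v)+\xi\int\rho|v|^4$, equation \eqref{spiral} reads
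\[
Av-B(v)\,v=\xi\,\Big(\int\rho|v|^4-|v|^2\Big)\,v.
\]
The left side is bounded in the dual of $H$. If $|\xi|\to\infty$ along a sequence, a subsequential limit $v\in H$ satisfies $\|v\|=1$ and $(\int\rho|v|^4-|v|^2)v=0$. But $|v|$ is continuous and tends to zero at $-\infty$, so $v=0$. This is a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:spiral}(ii)}]
Fix $\lambda$. Given $(\eta,\beta)$, follow a path of parameters with two legs. First keep $t=0$ and move $\beta$ linearly to $\eta$. Then keep $\beta=\eta$, so that $\omega=1$, and move $t$ from $0$ to $1$. Let $Z$ be the compact set of zeros with $x>0$ over this path.

On $Z$ the potential $P:=\lambda\omega N$ satisfies $|P|\le C$, with $C$ independent of $\eta$ and $\beta$. This follows from Lemma \ref{lem:uniform} on the first leg and from $N\le M+1$ on the second. Since $\zeta\|y\|^2=B(y)+\int\rho P|y|^2$, we also have $|\zeta|\le\lambda+C$.

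Choose $j_*$ with $\lambda_{j_*}>\lambda+2C+1$. By (L2) and weak-$*$ compactness there is a $\delta\in(0,1)$ such that $\mu_{j+1}(P_0)-\mu_j(P_0)>2\delta$ for all $j<j_*$ and all real $P_0$ with $|P_0|\le C$. On the second leg $P$ is real. On the first leg $|\im\omega|=|\omega-1|/\sqrt{1+\eta^2}\le|\beta-\eta|$, and so
\[
|\im P|\le\min\Big\{\lambda M\,|\beta-\eta|,\ \frac{C+\lambda M}{\sqrt{1+\eta^2}}\Big\}.
\]
Hence there is an $\epsilon>0$ such that $|\im P|\le\delta$ on $Z$ whenever $|\eta-\beta|<\epsilon$ or $|\eta|>1/\epsilon$.

At each point of $Z$ we then have $\|(A+\re P-\zeta)y\|\le\delta\|y\|$. By the spectral theorem there is a $j$ with
\begin{equation}\label{label2}
|\zeta-\mu_j(\re P)|\le\delta.
\end{equation}
Necessarily $j<j_*$, and so $j$ is unique. By (L2), condition \eqref{label2} is closed. It therefore splits $Z$ into finitely many disjoint compact sets $Z_j$, and the degree carried by each $Z_j$ is constant along the path. At $t=1$ we have $P=\lambda x$, and the $j$-th zero found in Lemma \ref{lem:degree} satisfies $\zeta=\lambda_j+\lambda x=\mu_j(P)$. So $Z_j$ carries positive degree for each $j<n(\lambda)$. In particular, it contains a zero at the initial parameters.
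\end{proof}

For parts (iii) and (iv) let $\partial\M\ne\emptyset$ and $t=0$. Near a zero with $x\ge0$ the truncation is inactive, by Lemma \ref{lem:compact}(a) and because $|y|\le|Y|$ on $I$. The untruncated equation \eqref{volterra} is polynomial in $(Y,\bar Y)$ on the space of bounded continuous functions. Its derivative in $Y$ is the identity plus a Volterra operator, hence invertible. By the analytic implicit function theorem, $F$ extends to a real analytic function of $(\Omega,x,\lambda,\vartheta)$ in a full neighborhood of each such zero.

\begin{lemma}\label{lem:finite}\emph{\textbf{Finitely Many Exceptions.}}
Let $\gamma$ be one of the parameters $\vartheta$ or $\lambda$, ranging over a compact interval, and fix the others. Suppose that $\partial_{(\Omega,x,\gamma)}F\ne0$ at every zero with $x\ge0$. Then for all but finitely many $\gamma$ the map $F$ has at least $n(\lambda)$ zeros with $x>0$.
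\end{lemma}
\begin{proof}[\textbf{Proof}]
Let $S$ be the set where $F=0$ and the whole $2\times2$ matrix $\partial_{(\Omega,x)}F$ vanishes. We claim that $\gamma$ takes finitely many values on $S\cap\{x\geq0\}$. Otherwise, by Lemma \ref{lem:compact}(b), some point $(\Omega_*,x_*,\gamma_*)$ of this set is a limit of points of $S$ with $\gamma\ne\gamma_*$. The curve selection lemma \cite{Lo65} states that a point in the closure of a semianalytic set is the initial point of an analytic arc that otherwise lies in that set. Apply it to $S\cap\{\gamma\ne\gamma_*\}$. Along the arc, $0=\mathrm dF=\partial_\gamma F\dd\gamma$. By hypothesis $\partial_\gamma F\ne0$ near the initial point. So $\gamma$ is constant there, a contradiction.

Fix any other value of $\gamma$. If $F$ has infinitely many zeros with $x>0$, we are done. Otherwise each of them is isolated and has a nonzero Jacobian matrix. In suitable local coordinates in the source and target, $F$ takes the form $(\xi_1,\xi_2)\mapsto(\xi_1,f(\xi_1,\xi_2))$. The homotopy $(\xi_1,f(\sigma\xi_1,\xi_2))$, $\sigma\in[0,1]$, does not change the zero set. It shows that the index is, up to sign, that of the scalar function $f(0,\cdot)$. So every index lies in $\{-1,0,1\}$, and Lemma \ref{lem:degree} gives the result.
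\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:spiral}(iii) and (iv)}]
For (iii) take $\gamma=\vartheta\in[0,\pi/2]$. If $F=\partial_\vartheta F=0$, then $y(0)=\dot y(0)=0$, which is impossible. So Lemma \ref{lem:finite} applies.

For (iv) take $\gamma=\lambda\in[\lambda_0,\Lambda]$ with $\Lambda$ arbitrary. On the unit disk $\rho=e^{2\tau}$. For $\sigma\le0$ the function $e^{-m\sigma}y(\cdot+\sigma)$ is the solution of \eqref{shoot} with $(x,\lambda)$ replaced by $(e^{2m\sigma}x,e^{2\sigma}\lambda)$. Hence
\[
F(\Omega,e^{2m\sigma}x;e^{2\sigma}\lambda)=e^{-m\sigma}\big(y(\sigma)\cos\vartheta+\dot y(\sigma)\sin\vartheta\big).
\]
At a zero of $F$, differentiation at $\sigma=0$ gives
\begin{equation}\label{scaling}
2mx\,\partial_xF+2\lambda\,\partial_\lambda F=\dot y(0)\cos\vartheta+\ddot y(0)\sin\vartheta.
\end{equation}
If $\vartheta=0$, the right side is $\dot y(0)\ne0$. If $\vartheta>0$, then $\dot y(0)=-hy(0)$ and $y(0)\neq0$. The right side is then $y(0)\sin\vartheta$ times
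\[
m^2-h^2-\zeta+\lambda\omega x|y(0)|^2=\Big(m^2-h^2-\frac{B(y)}{\|y\|^2}\Big)+\omega\,\lambda x\Big(|y(0)|^2-\frac{\int\rho|y|^4}{\|y\|^2}\Big).
\]
Both brackets are real. The first is negative, because $\rho\le1$ gives $B(y)>m^2\|y\|^2$. Since $\eta\ne\beta$, the number $\omega$ is not real, so the sum is nonzero. Thus \eqref{scaling} never vanishes, and Lemma \ref{lem:finite} applies.
\end{proof}

\section{Hyperbolicity of Vortex Equilibria}\label{sec:hyp}

It remains to prove Lemma \ref{lem:hyp}. Assume \eqref{C}, and let $u$ be an equilibrium with $j$ zeros. Since $\lambda>\lambda_0$, Theorem \ref{thm:bif}(i) and \eqref{apriori} provide an equilibrium $U$ with $0<U<1$ for the same $\lambda$. We compute the linearization on $(u/U)'$, show that the resulting coefficient is positive, and obtain one unstable direction from each zero of $u$. Primes denote derivatives with respect to $s$.

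\subsection{Division by the positive equilibrium}

On $(0,s_*)$ define
\begin{equation}
V:=\frac{m^2}{a^2},\qquad p:=\frac{U'}{U},\qquad q:=ap,\qquad r:=\frac{q'}{a}=p'+\kappa p,
\end{equation}
and
\begin{equation}
E:=3p^2+4\kappa p-3r.
\end{equation}
Equation \eqref{ode} for $U$ becomes
\begin{equation}\label{riccati}
r=V-p^2-\lambda(1-U^2)=\frac{m^2-q^2}{a^2}-\lambda(1-U^2).
\end{equation}
We differentiate, and then use \eqref{riccati} to eliminate $U^2$:
\begin{align}
r'&=-2pr+2\lambda U^2p-2\kappa\,(V-p^2)\label{r1}\\
&=2p\,(\lambda-V+p^2)-2\kappa\,(V-p^2).\label{r2}
\end{align}
By (L1), $q\to m$ as $s\to0$. As $s\to s_*$, we have $q\to-m$ if $\M$ is closed, and $q\to-h$ otherwise.

Let $\mathcal Lv:=v''+\kappa v'-Vv+\lambda(1-3u^2)v$ be the linearization at $u$.

\begin{lemma}\label{lem:quot}\emph{\textbf{Derivative of the Quotient.}}
The function $v:=(u/U)'$ satisfies $\mathcal Lv=(E-\kappa')\,v$ on $(0,s_*)$.
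\end{lemma}
\begin{proof}[\textbf{Proof}]
The quotient $w=u/U$ solves $w''+(\kappa+2p)w'+\lambda U^2(w-w^3)=0$. Write $w'=Ug$ and divide by $U^2$:
\[
\frac{g'}{U}+\frac{\kappa+3p}{U}\,g+\lambda\,(w-w^3)=0.
\]
Differentiate and multiply by $U$:
\[
g''+(\kappa+2p)\,g'+\lambda\,(U^2-3u^2)\,g=\big(p(\kappa+3p)-\kappa'-3p'\big)\,g=(E-\kappa')\,g.
\]
By the equation for $U$, the left side equals $U^{-1}\mathcal L(Ug)$.
\end{proof}

\subsection{Monotonicity}

We show that $E>0$ in two steps.

\begin{lemma}\label{lem:r}\emph{\textbf{Monotonicity.}}
We have $r<0$ on $(0,s_*)$. In particular, $q$ is strictly decreasing.
\end{lemma}
\begin{proof}[\textbf{Proof}]
Put $R:=U^2r$. At a pole $U/a$ is bounded, $U\to0$ and $q^2\to m^2$, so $R\to0$ by \eqref{riccati}. The same equation shows that $|q|<m$ wherever $r\ge0$. On the open set where $|q|<m$, equation \eqref{r1} reads
\[
R'=b\,G,\qquad b:=\frac{2U^2(m^2-q^2)}{a}>0,\qquad G:=\frac{\lambda U^2q}{m^2-q^2}-\frac\kappa a.
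\]
Since $\kappa'\le0$,
\begin{equation}\label{G}
G'=c\,R+\frac{2\lambda U^2q^2}{a(m^2-q^2)}+\frac{\kappa^2-\kappa'}{a}\ \ge\ c\,R,\qquad c:=\frac{\lambda a\,(m^2+q^2)}{(m^2-q^2)^2}>0.
\end{equation}

Suppose that $(s_1,s_2)$ is a component of $\{R>0\}$. Then $R\to0$ at $s_1$, and $G$ is strictly increasing on $(s_1,s_2)$. If $G\le0$ at some point, then $R$ decreases from zero to the left of that point, which is impossible. So $G>0$ and $R$ is increasing on $(s_1,s_2)$. It follows that $s_2=s_*$ and that $\M$ has a boundary.

Since $q$ is bounded on $(s_1,s_*)$, we have $h<\infty$ and $U(s_*)>0$. Hence $r(s_*)>0$, and so $h=|q(s_*)|<m$. Moreover $G(s_*)>0$ and $q(s_*)\le0$, which force $a'(s_*)<0$. This contradicts \eqref{C}. Thus $R\le0$.

If $R(s_0)=0$ at an interior point, then $(R'/b)'-cR\ge0$ near $s_0$ by \eqref{G}. The strong maximum principle gives $R=0$ near $s_0$. By connectedness $r\equiv0$, and so $q\equiv m$. This contradicts $|q|<m$.
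\end{proof}

\begin{lemma}\label{lem:E}\emph{\textbf{Positivity.}}
We have $E>0$ on $(0,s_*)$.
\end{lemma}
\begin{proof}[\textbf{Proof}]
By Lemma \ref{lem:r}, $E>0$ wherever $\kappa p\ge0$. Suppose that $E(s_1)\le0$. There are two cases.

\emph{Case 1}: $p(s_1)<0<\kappa(s_1)$. Since $q\to m$ at $s=0$, the function $p$ has a zero $s_0<s_1$. By monotonicity of $q$ and $\kappa$, we have $p<0<\kappa$ on $(s_0,s_1]$.

\emph{Case 2}: $p(s_1)>0>\kappa(s_1)$. If $\M$ has a boundary, then $a'(s_*)<0$, and so $h\ge m$ by \eqref{C}. Thus, with or without boundary, $q$ is negative near $s_*$, and $p$ has a zero $s_0>s_1$. We have $p>0>\kappa$ on $[s_1,s_0)$.

In both cases $E(s_0)>0$. Replace $s_1$ by the zero of $E$ on the segment from $s_0$ to $s_1$ that is closest to $s_0$. Then
\begin{equation}\label{sign}
E'(s_1)/p(s_1)\ge0.
\end{equation}
In both cases $a(s_1)>a(s_0)$. Also $V(s_0)<\lambda$, by \eqref{riccati} and $r(s_0)<0$. Hence $V(s_1)<\lambda$.

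At $s_1$ the equation $E=0$ gives $r=p^2+\frac43\kappa p$ and $p'=p^2+\frac13\kappa p$. Since $r<0$, we obtain $\kappa/p<-3/4$. Insert the value of $p'$ and \eqref{r2} into $E'=(6p+4\kappa)p'+4\kappa'p-3r'$. At $s_1$ this yields
\[
\frac{E'}{p}=\frac43\kappa^2+4\kappa'-6(\lambda-V)+6V\,\frac\kappa p\ <\ \frac43\kappa^2-\frac92V.
\]
The right side is negative, because $|a'|\le1\le m$ implies $\kappa^2\le V$. This contradicts \eqref{sign}.
\end{proof}

\subsection{Hyperbolicity: Each zero carries an unstable direction}

We first check the behavior of $v=(u/U)'$ at the ends of $I$. We have
\[
v=\frac{W}{aU^2},\qquad W:=U\dot u-u\dot U,\qquad\dot W=-\lambda\rho\,Uu\,(U^2-u^2),
\]
and $W$ tends to zero at both ends.
\begin{itemize}
\item At a pole, (L1) gives $W,\dot W=O(e^{-(4m+2)|\tau|})$, and so $v,\dot v=O(e^{-(2m+1)|\tau|})$.
\item At a boundary with $h<\infty$ we have $U>0$. So $v$ is $C^1$ up to $\tau=0$ and vanishes there.
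\item At a Dirichlet boundary, $U$ and $u$ have simple zeros. So $\dot W=O(\tau^4)$, $W=O(|\tau|^5)$, $v=O(|\tau|^3)$ and $\dot v=O(\tau^2)$.
\end{itemize}
In all cases $v\in H$, and both $v$ and $v\dot v$ tend to zero at the ends of $I$.

Let $z_1<\dots<z_j$ be the zeros of $u$. They are simple, so the numbers $v(z_\ell)=u'(z_\ell)/U(z_\ell)$ are nonzero and alternate in sign. The components $I_\ell$ of $\{v\ne0\}$ that contain the points $z_\ell$ are therefore disjoint. Let $v_\ell\in H$ be equal to $v$ on $I_\ell$ and zero elsewhere. Integration by parts, Lemmas \ref{lem:quot} and \ref{lem:E}, and $\kappa'\le0$ give
\[
B(v_\ell)-\lambda\int\rho\,(1-3u^2)\,v_\ell^2=-\int_{I_\ell}\rho\,(E-\kappa')\,v^2\dd\tau<0.
\]
So the quadratic form of $-\mathcal L=A+3\lambda u^2-\lambda$ is negative definite on the $j$-dimensional span of the $v_\ell$. Together with (L2) and \eqref{label}, this gives
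\[
\mu_{j-1}(3\lambda u^2)<\lambda=\mu_j(\lambda u^2)<\mu_j(3\lambda u^2),
\]
where the first inequality is omitted for $j=0$. Hence $\mathcal L$ has exactly $j$ positive eigenvalues and trivial kernel. This proves Lemma \ref{lem:hyp} and completes the proof of Theorem \ref{thm:bif}. \qed

\end{document}
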